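\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Expl}[Thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}[1]{{\rm E}(#1)}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{Manifolds among Injective Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the locally compact injective metric spaces that are manifolds, either of finite dimension or modelled on the Hilbert cube, by the homotopy types of complements of single points. In particular, a compact injective space is a Hilbert cube if and only if the complement of each point is contractible. We also show that an injective homology manifold is locally isometric to the injective hull of a finite set. It follows that every topologically homogeneous, locally compact injective space is a manifold, and that the injective hull of every closed Riemannian manifold of dimension at least two is a Hilbert cube.
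\end{abstract}

\maketitle

\section{Introduction}

A metric space $X$ is \emph{injective} if every $1$-Lipschitz map from a subset of a metric space to $X$ has a $1$-Lipschitz extension to the whole space. Examples are the spaces $l_\infty(I)$, complete $\R$-trees, the Hilbert cube $\Q:=\prod_{i\in\N}[0,2^{-i}]\subset l_\infty(\N)$, and Isbell's injective hull $\E X$ of any metric space $X$. Descombes and Pav\'on \cite{DP} described all injective spaces metrically, as the solution sets in $l_\infty(I)$ of systems of $1$-Lipschitz inequalities. Here we turn to their topology, whose study goes back to Isbell \cite{Isb}, and determine which of the locally compact ones are manifolds.

Call $X$ \emph{locally injective} if each of its points has an injective neighborhood. If $X$ is also locally compact, then the sufficiently small punctured open balls around a point $x$ all have the same homotopy type, which we call the \emph{link} of $x$. When $X$ is injective, this is the homotopy type of $X\sm\{x\}$. Manifolds of finite dimension have no boundary, and $X$ is a \emph{homology $n$-manifold} if $H_*(X,X\sm\{x\})\cong H_*(\R^n,\R^n\sm\{0\})$ for all $x\in X$, in singular homology with integer coefficients.

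\begin{Thm}\label{Thm:main}
Let $X$ be a locally compact, locally injective metric space and let $n\ge0$ be an integer.
\begin{enumerate}[(i)]
\item $X$ is a Hilbert cube manifold if and only if the link of every point is contractible. A non-empty compact injective space $X$ is homeomorphic to $\Q$ if and only if $X\sm\{x\}$ is contractible for every $x\in X$.
\item $X$ is a topological $n$-manifold if and only if the link of every point is homotopy equivalent to $S^{n-1}$.
\item If $X$ is a homology $n$-manifold, then every point has a neighborhood isometric to an open subset of the polyhedron $\E F$, for some finite metric space $F$. In particular, $X$ is a topological manifold away from a closed discrete set.
\end{enumerate}
\end{Thm}

The first consequence is that the conjecture of Bing and Borsuk \cite{BB}, together with its infinite-dimensional analogue, holds for injective spaces.

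\begin{Cor}\label{Cor:homogeneous}
A locally compact, locally injective metric space on which the homeomorphism group acts transitively is a finite-dimensional manifold or a Hilbert cube manifold. If it is compact and injective and has more than one point, then it is homeomorphic to $\Q$.
\end{Cor}

The second consequence identifies the injective hulls of the classical spaces.

\begin{Cor}\label{Cor:hull}
Let $X$ be a compact geodesic space with non-branching geodesics, no non-empty open subset of which embeds isometrically in $\R$. Then $\E X$ is homeomorphic to $\Q$. This applies to all closed connected Riemannian manifolds of dimension at least two.
\end{Cor}

The closest earlier result is due to Lytchak and Nagano \cite{LN}. They proved the analogue of Theorem~\ref{Thm:main}(ii), and the discreteness of the singular set, for spaces with an upper curvature bound. Their theorem is the model for ours. Injective spaces need not have an upper curvature bound or unique geodesics, and our proofs use finite injective hulls in place of tangent cones. For general absolute retracts, conditions on single points do not recognize manifolds, as non-shrinkable cellular decompositions show \cite{Dave}. Corollary~\ref{Cor:hull} is the counterpart for injective hulls of the theorems of Curtis and Schori on hyperspaces \cite{CS} and of van Mill on superextensions \cite{vM}. The hull of the circle is a convex set and is known to be a Hilbert cube; see \cite{LMW}, where the hulls of spheres are studied.

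The main work lies in part (i). We tile a finite hull by small balls and push each ball into its boundary sphere inside a larger finite hull. For generic radii, the resulting image can be avoided by all other maps, and Toru\'nczyk's theorem \cite{Tor} applies. The next section collects the facts on hulls that are needed for this.

\section{Preliminaries on Injective Hulls, Links and Polyhedral Approximation}

We write $B(x,r)$, $U(x,r)$ and $S(x,r)$ for the closed ball, the open ball and the sphere. All maps are continuous. We use the following standard facts, for which we refer to \cite{Isb,Dre,Lan} and \cite[Section~2]{DP}. An injective space is a $1$-Lipschitz retract of every metric space containing it, and its closed balls are injective. In particular it is contractible, and its open subsets are absolute neighborhood retracts (ANRs), to which Whitehead's theorem applies. The hull $\E X$ consists of the pointwise minimal elements of
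\[
\Delta(X):=\{f\in\R^X : f(x)+f(y)\ge d(x,y)\text{ for all }x,y\in X\},
\]
with the supremum metric, and each element of $\Delta(X)$ dominates an element of $\E X$. The functions in $\E X$ are $1$-Lipschitz. Identifying $x$ with $d_x:=d(x,\cdot)$, one has $d(f,x)=f(x)$. The space $\E X$ is injective, and a $1$-Lipschitz map on $\E X$ that is isometric on $X$ is isometric. If $X$ is compact, so is $\E X$, and for all $f\in\E X$ and $x\in X$ there is $y\in X$ with $f(x)+f(y)=d(x,y)$.

Let $Y$ be injective. Embed it isometrically in some $l_\infty(I)$ and fix a $1$-Lipschitz retraction $\pi\colon l_\infty(I)\to Y$. Following \cite{Lan}, put $\sigma(x,y,\mu):=\pi((1-\mu)x+\mu y)$ for $x,y\in Y$ and $\mu\in[0,1]$. Then
\begin{equation}\label{eq:convex}
d(z,\sigma(x,y,\mu))\le(1-\mu)\,d(z,x)+\mu\, d(z,y)\qquad\text{for all }z\in Y,
\end{equation}
and $\sigma(x,y,\cdot)$ is a geodesic of constant speed. Hence balls are contractible, and close maps into $Y$ are joined by short homotopies. Moving each $y\ne x$ along $\sigma(x,y,\cdot)$ until its distance to $x$ is $\min\{d(x,y),r/2\}$, we see that the inclusion $U(x,r)\sm\{x\}\to Y\sm\{x\}$ is a homotopy equivalence for every $r>0$.

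In a locally compact, locally injective space, all sufficiently small closed balls around a point are compact and injective, so links are well defined. They are invariant under local homeomorphisms between such spaces. Indeed, one can interlace punctured balls for the two metrics as $V_1\supset V_1'\supset V_2\supset V_2'$, and since $V_2\to V_1$ and $V_2'\to V_1'$ are homotopy equivalences, so is $V_2\to V_1'$. The links in $l_\infty^n$ are $(n-1)$-spheres and the links in $\Q$ are contractible. This proves the `only if' statements of Theorem~\ref{Thm:main}.

Next let $F$ be a finite metric space. For $f\in\Delta(F)$, let $A(f)$ be the set of pairs $\{a,b\}\subset F$, with $a=b$ allowed, for which the \emph{slack} $f(a)+f(b)-d(a,b)$ vanishes. Then $f\in\E F$ if and only if the pairs in $A(f)$ cover $F$. For $f,g\in\E F$ we have
\begin{equation}\label{eq:onesided}
d(f,g)=\max_{a\in F}\,(f(a)-g(a)),
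\end{equation}
because $f(a)-g(a)\ge g(b)-f(b)$ whenever $\{a,b\}\in A(g)$. The sets on which $A(\cdot)$ is constant decompose $\E F\subset\R^F$ into finitely many \emph{cells}, see \cite{Dre,Lan}. A cell $\tau$ is the relative interior of a convex polytope, whose boundary is a union of cells of smaller dimension. The vectors parallel to $\tau$ are the solutions of the equations $v(a)+v(b)=0$, $\{a,b\}\in A(f)$, where $f\in\tau$. They have a basis of disjointly supported vectors with entries in $\{0,\pm1\}$. So the affine hull of a $k$-dimensional cell is isometric to $l_\infty^k$.

For $t_0\in\tau$, choose $R>0$ such that all pairs outside $A(t_0)$ have slack greater than $4R$ at $t_0$. If $t,t'\in\tau\cap B(t_0,R)$ and $g\in\E F\cap B(t,R)$, then
\begin{equation}\label{eq:cone}
t'+\lambda(g-t)\in\E F\qquad\text{for all }\lambda\ge0\text{ with }\lambda\, d(g,t)\le R.
\end{equation}
To see this, note that both $g$ and the new function have positive slack outside $A(t_0)$, while on $A(t_0)$ the slack of the new function is $\lambda$ times that of $g$. Thus, near $t_0$, the set $\E F$ is a polyhedral cone that is invariant under translations parallel to $\tau$. If $\dim\tau=k$, then $\E F\sm\{t_0\}$ has the homotopy type of the join of $S^{k-1}$ with a finite, possibly empty, complex. In particular it is $(k-2)$-connected.

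Finally, let $Y$ be a compact injective space with more than one point. Choose finite subsets $F_1\subset F_2\subset\cdots$ with $|F_1|\ge2$ whose union $D$ is dense. The inclusion $F_m\to\E{F_{m+1}}$ extends to an isometric embedding of $\E{F_m}$. The inclusion $D\to Y$ extends to a $1$-Lipschitz map on the resulting increasing union of hulls, and this map is isometric on each $\E{F_m}$. We obtain subsets
\[
P_1\subset P_2\subset\cdots\subset Y,\qquad F_m\subset P_m,
\]
such that $x\mapsto d_x|_{F_m}$ is an isometry from $P_m$ onto $\E{F_m}$. We use it to regard $P_m$ as a polyhedron in $\R^{F_m}$. Fix $1$-Lipschitz retractions $\pi_m\colon Y\to P_m$. They converge uniformly to the identity. Using the homotopies $\sigma(x,\pi_m(x),\cdot)$ we obtain the following \emph{limit principle}. If $V\subset Y$ is open, then every map from a compact space to $V$ is homotopic in $V$, for all large $m$, to a map into $V\cap P_m$, by a homotopy that fixes the points already mapped to $P_m$. Consequently the homotopy and homology groups of $V$ are the direct limits of those of the sets $V\cap P_m$.

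\section{The Characterization}

We rely on three results from topology.

\begin{Thm}[\cite{Tor}]\label{Thm:Tor}
Let $W$ be a non-empty, locally compact, separable metric ANR. Suppose that, for every $k$, any two maps $[0,1]^k\to W$ can be uniformly approximated by maps with disjoint images. Then $W$ is a Hilbert cube manifold. If $W$ is also compact and contractible, it is homeomorphic to $\Q$.
\end{Thm}

\begin{Thm}[\cite{Bre}]\label{Thm:Bre}
Let $W$ be a finite-dimensional, locally compact, separable metric ANR that is a homology $n$-manifold. Then $W$ is locally orientable: every point has a compact neighborhood $V$ with a class in $H_n(W,W\sm V)$ that restricts to a generator of $H_n(W,W\sm\{x\})$ for each $x\in V$.
\end{Thm}

\begin{Thm}[\cite{Can,Edw}; see {\cite[Section~10.4]{Dav}}]\label{Thm:Edw}
A locally finite simplicial complex that is a homology $n$-manifold is a topological manifold away from its vertices. It is a topological manifold if $n\le2$ or if the links of all vertices are simply connected.
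\end{Thm}

Until the proof of Theorem~\ref{Thm:main}, we fix a compact injective space $Y$ with more than one point, the objects $D$, $F_m$, $P_m$, $\pi_m$, $\sigma$ of the previous section, and a non-empty open set $W\subset Y$. The link of $x$ is then represented by $Y\sm\{x\}$. Let $n(W)\le\infty$ be the supremum of the dimensions of the cells, of all the $P_m$, that meet $W$.

\begin{Lem}\label{Lem:generic}
If a $k$-dimensional cell meets $W$, then there is $t\in W$ such that $Y\sm\{t\}$ is $(k-2)$-connected. If $k=n(W)$, then in addition $H_*(Y,Y\sm\{t\})\cong H_*(\R^k,\R^k\sm\{0\})$.
\end{Lem}

\begin{proof}
Let $\tau\subset P_l$ be such a cell. The set $\tau\cap W$ has positive $k$-dimensional Hausdorff measure, whereas the countably many cells of dimension less than $k$ have measure zero. So some $t\in\tau\cap W$ lies in a cell of dimension at least $k$ of every $P_m$ with $m\ge l$. All the sets $P_m\sm\{t\}$, $m\ge l$, are $(k-2)$-connected, and by the limit principle so is $Y\sm\{t\}$.

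If $k=n(W)$, the cell of $P_m$ containing $t$ has dimension $k$ and is not a face of another cell. Thus $P_m$ is a $k$-manifold near $t$. By invariance of domain, the inclusions $P_m\to P_{m+1}$ induce isomorphisms on local homology at $t$, and we pass to the limit again.
\end{proof}

The next proposition settles the finite-dimensional case.

\begin{Prop}\label{Prop:finite}
If $W$ is a homology $n$-manifold, then every point of $W$ has a neighborhood contained in some $P_m$.
\end{Prop}

\begin{proof}
Since $Y$ is contractible and has more than one point, $n\ge1$, and the boundary map $H_n(Y,Y\sm\{x\})\to\tilde H_{n-1}(Y\sm\{x\})$ is an isomorphism. These groups are non-zero for $x\in W$, so Lemma~\ref{Lem:generic} gives $n(W)\le n$. The maps $\pi_m$ therefore move any compact subset of $W$, by arbitrarily small amounts, into polyhedra of dimension at most $n$. Hence $\dim W\le n$.

By Theorem~\ref{Thm:Bre}, a given point of $W$ has a compact neighborhood $V$ with a reduced $(n-1)$-cycle $z$ in $Y\sm V$ that does not bound in $Y\sm\{x\}$ for any $x\in V$. By the limit principle, we may assume that $z$ lies in some $P_m$. Since $P_m$ is contractible, $z$ bounds in $P_m$. Therefore $P_m$ contains every $x\in V$.
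\end{proof}

We now turn to the infinite-dimensional case. A compact set $C\subset Y$ is a \emph{$Z$-set} if, for every $k$, each map $[0,1]^k\to Y$ can be uniformly approximated by maps into $Y\sm C$. We treat homology and the fundamental group of the complement separately, in the manner of Daverman and Walsh \cite{DW}. The homological part is a classical bisection argument.

\begin{Lem}\label{Lem:homology}
Suppose that the links of all points of $W$ are acyclic. If $C\subset W\cap P_l$ is compact, then $H_*(U,U\sm C)=0$ for every open set $U\subset Y$.
\end{Lem}

\begin{proof}
We use induction on the number of coordinates of $\R^{F_l}$ that are not constant on $C$. If there are none, then $C$ has at most one point, and the claim follows by excision. Otherwise, suppose that $\alpha\in H_j(U,U\sm C)$ is non-zero. Cut $C$ into two closed parts $C'$, $C''$ by bisecting the range of a non-constant coordinate. The induction hypothesis applies to $C'\cap C''$. By the exact sequence
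\[
H_{j+1}(U,U\sm(C'\cap C''))\to H_j(U,U\sm C)\to H_j(U,U\sm C')\oplus H_j(U,U\sm C''),
\]
the class $\alpha$ has non-zero image for one of the two parts. Repeating this, always with a coordinate of largest range, gives compact sets $C\supset C_1\supset C_2\supset\cdots$ that shrink to a point $x$, such that $\alpha$ has non-zero image in each $H_j(U,U\sm C_i)$. The direct limit of these groups is $H_j(U,U\sm\{x\})=0$, a contradiction.
\end{proof}

For $a,b\in D$ and $0<c<d(a,b)$, put
\begin{align*}
\psi_{ab}(x)&:=\tfrac12\bigl(d(a,x)-d(b,x)+d(a,b)\bigr),\\
M(a,b,c)&:=\{x\in Y: d(a,x)=c,\ d(b,x)=d(a,b)-c\}.
\end{align*}
The function $\psi_{ab}$ is $1$-Lipschitz, takes values in $[0,d(a,b)]$ and equals $c$ on $M(a,b,c)$. On $P_m$ it is affine as soon as $a,b\in F_m$. Fix a triangulation of each $P_m$ by affine simplices. Let $\Gamma\subset\R$ be the countable set consisting of all numbers $d(a,b)$ and $\psi_{ab}(v)$, where $a,b\in D$ and $v$ is a vertex of one of these triangulations.

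\begin{Lem}\label{Lem:midset}
Suppose that the links of all points of $W$ are acyclic. Let $a,b\in D$ and $c\in(0,d(a,b))\sm\Gamma$, and let $C$ be a compact subset of $W\cap P_l\cap M(a,b,c)$. Then $C$ is a $Z$-set.
\end{Lem}

\begin{proof}
Write $\psi:=\psi_{ab}$ and $\ell:=d(a,b)$. Fix $t\in C$ and $0<r\le\min\{c,\ell-c\}$, and set
\[
U:=U(t,r),\qquad U^\pm:=\{x\in U:\pm(\psi(x)-c)>0\},\qquad V:=U\sm C.
\]
Note that $U^\pm\subset V$. The main point is to show that $V$ is contractible.

\medskip
\noindent\textbf{First Step}: \emph{The sets $U^+$ and $U^-$ are contractible.} Let
\[
e(x):=\tfrac12\bigl(d(a,x)+d(b,x)-\ell\bigr)\ge0,
\]
so that $d(a,x)=\psi(x)+e(x)$ and $d(b,x)=\ell-\psi(x)+e(x)$. For $x\in Y$, consider in $l_\infty(I)\supset Y$ the four balls
\[
B(x,e(x)),\qquad B(a,\psi(x)),\qquad B(b,\ell-\psi(x)),\qquad B(t,d(t,x)).
\]
The sum of any two radii is at least the distance between the corresponding centers. For the pairs $a,t$ and $b,t$ this follows from $|\psi(x)-c|\le d(t,x)$, and the other cases are immediate. Hence the coordinatewise maximum $q(x)$ of the four lower corners lies in all four balls. The same is true of $p(x):=\pi(q(x))\in Y$, which depends continuously on $x$.

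By \eqref{eq:convex}, the point $x_\mu:=\sigma(x,p(x),\mu)$ satisfies
\[
d(x,x_\mu)\le\mu e(x),\qquad d(a,x_\mu)\le d(a,x)-\mu e(x),\qquad d(b,x_\mu)\le d(b,x)-\mu e(x),
\]
and $d(t,x_\mu)\le d(t,x)$. By the triangle inequality, the estimates for $d(a,x_\mu)$ and $d(b,x_\mu)$ are equalities. So this homotopy preserves $\psi$ and moves $U^+$, within itself, into $U^+\cap\{e=0\}$.

Let $t^+$ be the point at distance $r/2$ from $t$ on a geodesic from $t$ to $b$. Then $t^+\in U^+\cap\{e=0\}$. For $x$ in this set, apply \eqref{eq:convex} along $\sigma(x,t^+,\cdot)$ with $z=a$ and $z=b$. The two right-hand sides add up to $\ell$, so both inequalities are equalities and $\psi$ is affine along this geodesic. The geodesic also stays in $U$. This contracts $U^+$ to $t^+$. The case of $U^-$ is symmetric.

\medskip
\noindent\textbf{Second Step}: \emph{The set $V$ is contractible.} By Lemma~\ref{Lem:homology} and the contractibility of $U$, the set $V$ is acyclic. It therefore suffices to show that it is simply connected. For all $m$ with $a,b\in F_m$, put
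\[
V_m:=V\cap P_m,\qquad V_m^\pm:=\{x\in V_m:\pm(\psi(x)-c)\ge0\},\qquad N_m:=V_m^+\cap V_m^-.
\]
The set $V_m$ is open in a polyhedron, and can be triangulated so that $V_m^\pm$ are subcomplexes.

Since $c\notin\Gamma$, no vertex of the fixed triangulation of $P_m$ lies on the level $\psi=c$. Multiply the barycentric coordinates of the vertices with $\psi>c$ by $1+\mu$ and renormalize. This defines a deformation of $P_m$ that sends $\{\psi\ge c\}$ into $\{\psi>c\}$ for every $\mu>0$. For small $\mu$ it keeps a given compact subset of $V_m^+$ inside $V$, and so moves it into $U^+$. The same applies on the other side. By the first step,
\begin{equation}\label{eq:halves}
\text{every loop in $V_m^+$ or in $V_m^-$ is null-homotopic in $V$.}
\end{equation}

We claim that any two points $x,y\in N_m$ are joined by a path in $N_{m'}$ for all large $m'$. Push both points slightly into $U^+$, join them there, and apply the limit principle to $U^+$. For large $m'$ this gives a path $\gamma^+$ from $x$ to $y$ in $V_{m'}^+$. In the same way we get a path $\gamma^-$ in $V_{m'}^-$. The cycle $\gamma^+-\gamma^-$ bounds in $V$, and hence in $V_{m'}$ after increasing $m'$. The Mayer--Vietoris map $H_1(V_{m'})\to H_0(N_{m'})$ sends this cycle to $[y]-[x]$, which proves the claim.

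Any loop in $V$ is homotopic to a piecewise linear loop in some $V_m$. If it lies in $V_m^+$ or $V_m^-$, then \eqref{eq:halves} applies. Otherwise it is a finite concatenation of paths, each lying in $V_m^+$ or $V_m^-$ and having endpoints in $N_m$. By the claim, all these endpoints can be joined to one of them within a single $N_{m'}$. The loop thus becomes a product of loops in $V_{m'}^+$ and $V_{m'}^-$, and it is null-homotopic by \eqref{eq:halves}.

\medskip
\noindent\textbf{Third Step}: Let $f\colon[0,1]^k\to Y$ be given, and let $0<\eta\le3^{-k}\min\{c,\ell-c\}$. Triangulate the cube so that the image of every simplex has diameter less than $\eta$. Keep $f$ on the simplices whose images miss $C$. For every other simplex $\Sigma$, choose $t_\Sigma\in C\cap f(\Sigma)$. By induction on $j=\dim\Sigma$, we redefine $f$ on $\Sigma$ so that it takes values in $U(t_\Sigma,3^j\eta)\sm C$. This is possible because the boundary of $\Sigma$ is already mapped into this set, which is contractible by the second step. The new map misses $C$ and is $(3^k+1)\eta$-close to $f$.
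\end{proof}

It remains to move the polyhedra $P_l$ into sets of this kind.

\begin{Prop}\label{Prop:infinite}
Suppose that the links of all points of $W$ are contractible. Then for all $l$ and $\eps>0$ there is a map $h\colon P_l\cap W\to W$ that moves points by at most $2\eps$ and whose image lies in a countable union of $Z$-sets. Moreover, $W$ satisfies the assumptions of Theorem~\ref{Thm:Tor}.
\end{Prop}

\begin{proof}
Write $P:=P_l$. Call a pair $(t,s)\in P\times(0,\eps]$ \emph{good} if $B(t,s)\subset W$ and if, for some $m\ge l$, the inclusion $P\cap S(t,s)\to P_m\cap S(t,s)$ extends to a map
\begin{equation}\label{eq:dome}
P\cap B(t,s)\to P_m\cap S(t,s).
\end{equation}
We proceed in three steps.

\medskip
\noindent\textbf{First Step}: \emph{If $\tau$ is a cell of $P$ and $t_0\in\tau\cap W$, then there is $s_0>0$ such that $(t,s)$ is good for all $t\in\tau\cap B(t_0,s_0)$ and $0<s\le s_0$.} Choose $R$ as in \eqref{eq:cone} and let $\Lambda:=P\cap S(t_0,R)$. Since $Y\sm\{t_0\}$ is contractible, the limit principle gives $m\ge l$ and a compact set $K\subset P_m\sm\{t_0\}$ that contains $\Lambda$ and within which $\Lambda$ can be contracted. Choose $s_0\le\eps$ so small that
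\[
2s_0\le R,\qquad 2s_0<d(t_0,K),\qquad B(t_0,2s_0)\subset W.
\]
Let $t$ and $s$ be as in the claim. For $g\in P\cap S(t,s)$ and $\mu\in[0,1]$, set
\[
g_\mu:=(1-\mu)t+\mu t_0+\Bigl(1-\mu+\frac{\mu R}{s}\Bigr)(g-t).
\]
By \eqref{eq:cone} we have $g_\mu\in P$. Furthermore $g_0=g$, $g_1\in\Lambda$, and
\[
d(g_\mu,t)\ge(1-\mu)s+\mu R-\mu s_0\ge s.
\]
The set $K$ also misses $U(t,s)$. Hence the inclusion of $P\cap S(t,s)$ is null-homotopic in $P_m\sm U(t,s)$.

The map $x\mapsto\pi_m(\sigma(t,x,s/d(t,x)))$ retracts $P_m\sm U(t,s)$ onto $P_m\cap S(t,s)$, since $\pi_m$ sends a geodesic from $t$ to $x$ to a geodesic with the same endpoints. So the inclusion is null-homotopic in $P_m\cap S(t,s)$. By \eqref{eq:cone}, the set $P\cap B(t,s)$ is the cone over $P\cap S(t,s)$, and the extension \eqref{eq:dome} exists.

\medskip
\noindent\textbf{Second Step}: \emph{There is a countable family of good pairs $(t_i,s_i)$ such that the balls $B(t_i,s_i)$ cover $P\cap W$ and}
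\begin{align}
d(t_i,t_j)&\ge s_i+s_j\qquad\text{for all }i\ne j,\label{eq:disjoint}\\
d(t_i,a)+s_i&\notin\Gamma\qquad\text{for all $i$ and all }a\in D.\label{eq:generic}
\end{align}
Note that, by compactness, a family satisfying \eqref{eq:disjoint} has only finitely many radii above any positive bound.

We treat the cells of $P$ one at a time, in order of non-decreasing dimension. Let $\tau$ be the next cell, let $k:=\dim\tau$, and let $G\subset Y$ be the union of the closed balls chosen so far. Their centers lie in the earlier cells, whose union is closed and disjoint from $\tau$. A point of $\overline G\sm G$ is a limit of these centers, so $\tau\cap\overline G=\tau\cap G$. We thus have to cover the set $O:=(\tau\cap W)\sm\overline G$, which is open in the affine hull of $\tau$. If $k=0$ and $O$ is non-empty, one sufficiently small ball satisfying \eqref{eq:generic} does this.

If $k\ge1$, identify the affine hull isometrically with $l_\infty^k$. For $(o,\theta)\in\R^k\times(1,2)$, consider the closed dyadic cubes with centers and radii
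\[
t=o+\theta\,2^{-j}\bigl(z+(\tfrac12,\dots,\tfrac12)\bigr),\qquad s=\theta\,2^{-j-1}\qquad(j\ge0,\ z\in\Z^k).
\]
For fixed $j$ and $z$, the map $(o,\theta)\mapsto(t,s)$ is a linear isomorphism of $\R^{k+1}$. For fixed $a\in D$ and $c\in\Gamma$, the set $\{(t,s):t\in\tau,\ d(t,a)+s=c\}$ is the graph of a continuous function, and so it is nowhere dense. By Baire's theorem we can fix $(o,\theta)$ such that every dyadic cube with center in $\tau$ satisfies \eqref{eq:generic}.

Call a dyadic cube admissible if $t\in\tau$, the pair $(t,s)$ is good, and $B(t,s)\cap\overline G=\emptyset$. By the first step, every point of $O$ lies in an admissible cube, and hence in a maximal one. We add to the family the pairs $(t,s)$ of all maximal admissible cubes. Distinct maximal cubes have disjoint interiors in $l_\infty^k$, which gives \eqref{eq:disjoint} among the new pairs. For a new and an old pair, \eqref{eq:disjoint} holds because the closed balls are disjoint and $Y$ is geodesic.

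\medskip
\noindent\textbf{Third Step}: On $P\cap B(t_i,s_i)$, let $h$ be an extension as in \eqref{eq:dome}, with values in $P_{m_i}\cap S(t_i,s_i)$. By \eqref{eq:disjoint}, two of the balls meet only in their spheres, where the extensions are the identity. So $h\colon P\cap W\to W$ is well defined, and it moves the points of the $i$-th ball by at most $2s_i\le2\eps$. It is continuous, being the uniform limit of the maps obtained by using the extensions on finitely many balls and the identity elsewhere.

Let $x\in P_{m_i}\cap S(t_i,s_i)$. By \eqref{eq:onesided}, there is $a\in F_{m_i}$ such that $d(a,x)=d(a,t_i)+s_i=:c$. Since $x\in P_{m_i}$, there is $b\in F_{m_i}$ with $d(a,x)+d(b,x)=d(a,b)$. By \eqref{eq:generic} we have $c\notin\Gamma$, and in particular $0<c<d(a,b)$. Thus $P_{m_i}\cap S(t_i,s_i)$ is the union of its intersections with finitely many sets $M(a,b,c)$ with $c\notin\Gamma$. These intersections are $Z$-sets by Lemma~\ref{Lem:midset}. This proves the first assertion.

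Finally, let $f_1,f_2\colon[0,1]^k\to W$ be given. For large $l$ and small $\eps$, the map $h\circ\pi_l\circ f_1$ is defined and close to $f_1$, and its image lies in a countable union of $Z$-sets. In the complete space of maps $[0,1]^k\to Y$, the maps missing a given $Z$-set form a dense open subset. By Baire's theorem, $f_2$ can be approximated by maps that miss the whole union. Sufficiently close approximations take values in $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
The `only if' statements were proved in Section~2. For $p\in X$, choose $r>0$ such that $Y:=B(p,r)$ is compact and injective, and put $W:=U(p,r)$. Then $W$ is open in both $X$ and $Y$. If $Y=\{p\}$, the link of $p$ is empty and the assertions are trivial at $p$. So we may assume that $Y$ has more than one point.

Part (i) follows from Proposition~\ref{Prop:infinite} and Theorem~\ref{Thm:Tor}; for its second sentence take $W=Y=X$. Under the assumption of (iii), Proposition~\ref{Prop:finite} shows that an open neighborhood of $p$ is contained in $P_m\cong\E{F_m}$. This neighborhood can be triangulated, and Theorem~\ref{Thm:Edw} gives the rest of (iii). Under the assumption on the links in (ii), the space $X$ is a homology $n$-manifold, so the same triangulation is available. The simplicial link of a vertex is homotopy equivalent to its link in our sense, and is therefore simply connected if $n\ge3$. Theorem~\ref{Thm:Edw} completes the proof.
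\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:homogeneous}]
All links have the same homotopy type. We may assume that the space has no isolated points, and we choose $Y$ and $W$ as above. If $n(W)=\infty$, then by Lemma~\ref{Lem:generic} the common link is $k$-connected for every $k$. It is thus contractible, and Theorem~\ref{Thm:main}(i) applies. If $n(W)<\infty$, the same lemma shows that the space is a homology manifold. By Theorem~\ref{Thm:main}(iii) some point has a Euclidean neighborhood, and by homogeneity every point has one. The last statement follows because a closed manifold of positive finite dimension is not contractible.
\end{proof}

\section{Examples}

We begin with a criterion for hulls from which Corollary~\ref{Cor:hull} will follow.

\begin{Prop}\label{Prop:hull}
Let $X$ be a compact metric space with more than one point. Suppose that, for all distinct $x,y\in X$, the function $d_x-d_y$ is not constant on any non-empty open set. Then $\E X$ is homeomorphic to $\Q$.
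\end{Prop}

\begin{proof}
Fix $f\in\E X$. By Theorem~\ref{Thm:main}(i), we have to show that $\E X\sm\{f\}$ is contractible. For $x\in X$, consider the closed set
\[
T(x):=\{z\in X: f(x)+f(z)=d(x,z)\}.
\]
The function $d_x-d_y$ is constant on $T(x)\cap T(y)$, so the interiors of these sets are pairwise disjoint. Only countably many of these interiors are non-empty. The assumption excludes isolated points, so $X$ is uncountable, and $f$ has at most one zero. We can therefore fix $x$ such that $T(x)$ is nowhere dense and $x\notin T(x)$.

Given $\eps>0$, choose a finite set $F\subset X\sm T(x)$ that contains $x$ and is $\eps$-dense in $X$. Extend the inclusion of $F$ to an isometric embedding of $\E F$ onto a set $P\subset\E X$. No pair in $A(f|_F)$ contains $x$, so $f|_F\notin\E F$ and $f\notin P$.

We claim that $P$ is $4\eps$-dense in $\E X$. For $g\in\E X$, choose $g'\in P$ with $g'\le g$ on $F$. For $a\in F$ there is $z\in X$ with $g(a)+g(z)=d(a,z)$, and there is $b\in F$ with $d(b,z)\le\eps$. Then
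\[
g'(a)\ge d(a,b)-g'(b)\ge d(a,b)-g(b)\ge g(a)-2\eps.
\]
As $g$ and $g'$ are $1$-Lipschitz, $d(g,g')\le4\eps$, which proves the claim.

A $1$-Lipschitz retraction onto $P$ thus moves points by at most $8\eps$. If $\eps$ is small, a given map from a sphere to $\E X\sm\{f\}$ is therefore homotopic, in this set, to a map into the contractible set $P$. So all homotopy groups of the non-empty ANR $\E X\sm\{f\}$ vanish.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:hull}]
Non-branching means that if two geodesic segments share a non-trivial initial piece, then one contains the other. Suppose that $x\ne y$ and that $d_x-d_y$ is constant on a non-empty open set $O$. Take $z\in O\sm\{x,y\}$, and take $z'\in O\sm\{z\}$ on a geodesic from $z$ to $x$. Then $d(z',y)=d(z,y)-d(z,z')$, so the piece from $z$ to $z'$ also begins a geodesic from $z$ to $y$. Hence one of $x,y$ lies between $z$ and the other. After exchanging them if necessary, the constant equals $d(x,y)$.

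A fixed geodesic from $x$ to $y$ then extends to a geodesic from $x$ to any given point of $O$. These extensions are nested, so $d_x$ embeds $O$ isometrically in $\R$, contrary to the assumption. Proposition~\ref{Prop:hull} therefore applies.
\end{proof}

\begin{Expl}
The injective hull is a Hilbert cube for the round sphere $S^n$ with $n\ge2$, for every compact Alexandrov space of curvature bounded below and finite dimension at least two, and for every compact convex set of dimension at least two in a strictly convex normed space. In each case geodesics do not branch and no open set is one-dimensional.
\end{Expl}

\begin{Expl}\label{Expl:singular}
Contractibility cannot be replaced by acyclicity in Theorem~\ref{Thm:main}(i). Let $C\subset l_\infty(I)$ be compact and injective, fix $y_0\in C$, and put
\[
X:=\bigl\{(y,q)\in C\times l_\infty(\N): |q_i|\le2^{-i}\|y-y_0\|\text{ for all }i\in\N\bigr\}.
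\]
By the theorem of Descombes and Pav\'on \cite[Theorem~1.1]{DP}, the set $C$ is given by inequalities that bound each coordinate by $1$-Lipschitz functions of the others. The compact set $X$ is obtained by adding further inequalities of this form, so it is injective by the same theorem.

Away from $(y_0,0)$, the space $X$ is homeomorphic to $(C\sm\{y_0\})\times\Q$, and all links are contractible. Scaling $q$ to zero shows that the link of $(y_0,0)$ is that of $y_0$ in $C$. The cone over any finite complex $K$ is collapsible, and so carries an injective metric \cite{MT}. Taking $y_0$ to be its apex, we obtain a compact injective space that is a Hilbert cube manifold away from one point, at which the link is $K$. If $K$ is acyclic but not simply connected, then all local homology groups of $X$ vanish, and yet $X$ is not homeomorphic to $\Q$.
\end{Expl}

\begin{Rem}
Such examples disappear after multiplication by an interval. Let $Y$ be a non-empty compact injective space with $H_*(Y,Y\sm\{y\})=0$ for all $y$. The product $Y\times[0,1]$ is injective for the maximum metric. The link of $(y,s)$ is contractible if $s\in\{0,1\}$. For $0<s<1$ it is the suspension of the acyclic space $Y\sm\{y\}$, and so it is contractible as well. Hence $Y\times[0,1]$ is homeomorphic to $\Q$. Conversely, this suspension is contractible only if $Y\sm\{y\}$ is acyclic. Thus $Y\times[0,1]$ is a Hilbert cube if and only if all local homology groups of $Y$ vanish.
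\end{Rem}

\end{document}
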